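\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
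\newcommand{\one}{\mathbf{1}}

\title[The Hilbert Property on Kummer surfaces]{Seshadri curves and the Hilbert Property on Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian surface over a finitely generated field $K$ of characteristic zero. Corvaja and Zannier asked whether the Kummer surface of $A$ has the Hilbert Property whenever its rational points are Zariski dense.

We prove that it does, for every $A$ and without extending $K$. There is no restriction on the polarisation, the Picard number or the Galois action.
\end{abstract}
\maketitle

\section{Introduction}
This article settles the question of Corvaja and Zannier on the Hilbert Property for the Kummer surface of an arbitrary abelian surface.

\subsection{Background for the Hilbert Property}
Throughout, $K$ is a finitely generated field of characteristic zero, for instance a number field, and $\Gamma=\Gal(\ov K/K)$. A \emph{cover} of a normal variety $X$ is a finite surjective morphism $Y\to X$ whose source is normal and integral.

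\begin{definition}[cf.\ {\cite[\S3.1]{Serre}}]
A normal variety $X$ over $K$ has the \emph{Hilbert Property} if $X(K)\setminus\bigcup_i\phi_i(Y_i(K))$ is Zariski dense for every finite family of covers $\phi_i:Y_i\to X$ of degree greater than one. Equivalently, $X(K)$ is not thin.
\end{definition}

For $X=\BP^1$ this is Hilbert's irreducibility theorem. For a smooth projective variety there are two necessary conditions. The rational points must be dense, and, by the Chevalley--Weil theorem, $X_{\ov K}$ must have no non-trivial \'etale covers \cite{CZ}. Corvaja and Zannier proposed that over number fields these conditions suffice.

\begin{conjecture}[{\cite[\S2, Question-Conjecture 1]{CZ}}]\label{conj}
A smooth, projective, geometrically simply connected variety over a number field has the Hilbert Property as soon as its rational points are Zariski dense.
\end{conjecture}

Applied to quotients of projective space, the conjecture would solve the Inverse Galois Problem. We refer to \cite{FJ} for a survey. Among varieties that are not unirational, Corvaja and Zannier singled out Kummer surfaces \cite[Appendix 1]{CZ}. These are a demanding test, because the points coming from the abelian surface can be dense but always form a thin set.

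\subsection{Main results and discussion}
For an abelian surface $A$, we write $\Kum(A)$ for the K3 surface obtained by resolving the sixteen singular points of $A/\{\pm1\}$.

\begin{theorem}\label{main}
Let $A$ be an abelian surface over $K$. If the $K$-points of $\Kum(A)$ are Zariski dense, then $\Kum(A)$ has the Hilbert Property over $K$.
\end{theorem}

\begin{corollary}\label{twists}
For an abelian surface $A$ over $K$ the following are equivalent.
\begin{enumerate}[(1)]
\item $\Kum(A)$ has the Hilbert Property.
\item Infinitely many quadratic twists $A_t$, $t\in K^*/K^{*2}$, have dense $K$-points.
\item Some quadratic twist of $A$, possibly $A$ itself, has dense $K$-points.
\item $\Kum(A)$ has dense $K$-points.
\end{enumerate}
\end{corollary}

In particular, when $A$ is simple over $K$, a single point of infinite order in $A(K)$ is enough.

Corvaja and Zannier \cite{CZ} gave the first K3 surface with the Hilbert Property, the quartic $x^4+y^4=z^4+w^4$. Demeio \cite{Demeio} developed their method of multiple elliptic fibrations and applied it to Kummer surfaces of products of two elliptic curves. Gvirtz-Chen and Huang \cite{GH} treated Jacobians of genus $2$ curves, where density is automatic, by means of the rational curves coming from the multiples of the theta divisor. Both of these families are principally polarised. Gvirtz-Chen and Mezzedimi proved that every Kummer surface acquires the Hilbert Property over some finite extension of $K$ \cite{GM1}. See \cite{GM2} and \cite{Xu} for further results of this potential kind. The extension is needed there to define enough elliptic fibrations, and over $K$ itself a Kummer surface may have none.

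Our method also applies to many twisted Kummer surfaces. A class in $\mathrm H^1(K,A[2])$ defines a torsor $Y$ under $A$ with an involution, called a \emph{$2$-covering}, and hence a K3 surface $\Kum(Y)$.

\begin{theorem}\label{twisted}
Let $Y$ be a $2$-covering of an abelian surface $A$ over $K$. Assume one of the following.
\begin{enumerate}[(i)]
\item $\NS(A_{\ov K})^\Gamma$ has rank at least two, and $A$ is neither a product of two elliptic curves nor the Weil restriction of an elliptic curve over a quadratic extension.
\item $\NS(A_{\ov K})=\BZ L$, where $L^2$ is not divisible by $8$.
\end{enumerate}
If the $K$-points of $\Kum(Y)$ are Zariski dense, then $\Kum(Y)$ has the Hilbert Property over $K$.
\end{theorem}

We do not address the question of when the density hypothesis holds. Nor do we treat all $2$-coverings: those of products of elliptic curves, studied in \cite{Huang}, escape our method.

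\subsection{Strategy and outline}
Let $X=\Kum(A)$, with exceptional curves $E_b$ for $b\in A[2]$. By Hilbert's irreducibility theorem for abelian varieties \cite{CDJLZ}, the only covers of $X$ that can obstruct the Hilbert Property are those branched over the $E_b$ alone. This observation goes back to \cite{GH}, where such covers are excluded using the fact that a curve generates the fundamental group of its Jacobian. On a general $A$ we have no such curve over $K$. We look instead for further ways of multiplying points on $X$.

A \emph{Nikulin configuration over $K$} is a $\Gamma$-stable set of sixteen disjoint smooth rational curves on $X_{\ov K}$. It presents $X$ as the Kummer surface of a $2$-covering. Call $b\in A[2]$ \emph{free} if $E_b$ is absent from some Nikulin configuration over $K$, or is horizontal for some genus one fibration over $K$. The geometric core of the article is the following statement.

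\begin{theorem}\label{geometric}
For every abelian surface $A$ over $K$, the free points are not contained in an affine hyperplane of $A[2]$.
\end{theorem}

To prove it we study the nef cone of the blow-up of $A$ at the origin. Its walls come from the curves computing Seshadri constants \cite{Bauer98,Bauer99}. Under multiplication by $2$, each such curve pulls back to either sixteen or four disjoint rational curves on $X$. There are two cases.
\begin{enumerate}[(1)]
\item If $\NS(A_{\ov K})^\Gamma$ has rank at least two, we use the symmetries of the nef cone to show that all points are free, unless $A$ is a product or a Weil restriction.
\item If the rank is one, a Galois orbit of one, two or three Seshadri curves may stand in the way. Such an orbit constrains the degree of the polarisation and the Galois action on $A[2]$, and in most cases this lets us construct a fibration from a ternary quadratic form. In the remaining case we construct a Nikulin configuration from the characters of $A[2]$, and tell it apart from the given one by an invariant modulo $3$.
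\end{enumerate}

Preliminaries are collected in \S\ref{sec:prelim}. The two cases occupy \S\ref{sec:curves} and \S\ref{sec:rankone}. In \S\ref{sec:pullback} we show how configurations and fibrations restrict the branch locus of an obstructing cover, and \S\ref{sec:proofs} concludes.

\section{Notation, conventions and preliminaries}\label{sec:prelim}

We fix an embedding $\ov K\subset\BC$ and write $\ov V$ for $V_{\ov K}$. The indicator function of a set $\Sigma$ is $\one_\Sigma$. A \emph{plane} in $A[2]$ is a subgroup of order four, and a subset of $A[2]$ \emph{spans} if it lies in no affine hyperplane.

Let $X$ be a K3 surface with $X(K)\neq\varnothing$, and put $N=\NS(\ov X)^\Gamma$. Every class in $N$ comes from a line bundle on $X$. Hence a non-zero nef class of square zero in $N$ defines a genus one fibration $X\to\BP^1_K$, and the horizontal curves are those meeting this class positively.

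If $\CN$ is a Nikulin configuration over $K$, then by \cite{Nikulin} its sum is divisible by $2$, and the associated double cover is geometrically the blow-up of an abelian surface at sixteen points. Thus $X=\Kum(Y)$ for a $2$-covering $Y$ of an abelian surface $B$ over $K$, with exceptional curves $\CN$. Twisting the double cover by $t\in K^*$ gives a $2$-covering $Y_t$ of the quadratic twist $B_t$. Every $K$-point of $X\setminus\CN$ lifts to some $Y_t(K)$.

\subsection{The N\'eron--Severi lattice}
Let $X=\Kum(A)$; it has $K$-points, since $E_0\simeq\BP^1_K$. Let $\wt A$ be the blow-up of $\ov A$ along $A[2]$, with exceptional curves $\wt E_b$. We denote a class on $\ov X$ by $(c;x)$, with $c\in\NS(\ov A)$ and $x:A[2]\to\BZ$, if its pullback to $\wt A$ is $c-\sum x_b\wt E_b$. Then
\[
(c;x)\cdot(c';x')=\tfrac12\Big(c\cdot c'-\sum_b x_bx'_b\Big),\qquad E_b=(0;-2\cdot\one_{\{b\}}),\qquad (c;x)\cdot E_b=x_b .
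\]
We put $|x|^2=\sum x_b^2$, and use the same notation for rational classes.

Write $A(\BC)=\BC^2/\Lambda$ and identify $A[2]$ with $\Lambda/2\Lambda$. A class $c$ induces an alternating form $\ov c$ on $A[2]$, which vanishes exactly when $c\in2\NS(\ov A)$. A \emph{quadratic function} is a polynomial function $q:A[2]\to\BF_2$ of degree at most two. Its \emph{polar form} is $q(b+b')+q(b)+q(b')+q(0)$.

\begin{lemma}\label{lattice}
The pair $(c;x)$ belongs to $\NS(\ov X)$ if and only if $x\bmod 2$ is a quadratic function with polar form $\ov c$.
\end{lemma}
\begin{proof}
Line bundles on $\ov X$ correspond to $\{\pm1\}$-linearised line bundles on $\wt A$ with trivial action along each $\wt E_b$. By the Appell--Humbert theorem, the linearised line bundles of class $c$ on $\ov A$ have signs $(-1)^{q(b)}$ at the fixed points, where $q$ runs through the quadratic functions with polar form $\ov c$ (see \cite[\S\S4.6--4.7]{BL}). Twisting by $\wt E_b$ changes the sign at $b$.
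\end{proof}

We use two elementary facts about a non-zero quadratic function $q$.
\begin{enumerate}[(Q1)]
\item Its support has at least four points. Equality holds exactly when the support is a coset of a plane $\ell$, and then the polar form is the unique alternating form with radical $\ell$.
\item If its polar form is non-zero and its support has more than four points, then the support spans. Indeed, otherwise $q$ is a product of two affine functions.
\end{enumerate}

\subsection{Reduction to the nef cone}\label{reduction}
The following procedure is standard; see \cite{BLvL}. Let $v\in N$ be a non-zero class in the closed positive cone which is not nef. Choose a $(-2)$-curve meeting $v$ negatively, and let $R$ be the sum of its $\Gamma$-orbit. Then $v\cdot R<0$, so $R^2<0$. Hence the orbit consists of $n$ disjoint curves, or of $n$ disjoint pairs of curves meeting once. In both cases
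\[
R^2=-2n,\qquad R\cdot N\subset n\BZ,\qquad n\leq19 .
\]
The product $s_R$ of the reflections in the $n$ connected components of $R$ commutes with $\Gamma$, and acts on $N$ by
\[
s_R(v)=v+\frac{v\cdot R}{n}R .
\]
It lowers the degree of $v$ with respect to an ample class, so finitely many such steps make $v$ nef.

\begin{lemma}\label{sixteen}
Let $\CT\subset\NS(\ov X)$ be a $\Gamma$-stable set of sixteen pairwise orthogonal classes of square $-2$, no four of which have their sum in $2\NS(\ov X)$. Then a product of isometries $s_R$ maps $\CT$ to a Nikulin configuration over $K$.
\end{lemma}
\begin{proof}
By hypothesis, the only roots (classes of square $-2$) in the rational span of $\CT$ are $\pm\CT$. So a general $h\in\CT^\perp$ in the positive cone is orthogonal to no other root. For any $h$ with this property and small $\varepsilon>0$, the element of the Weyl group making $h-\varepsilon\sum_{T\in\CT}T$ ample maps $\CT$ to sixteen disjoint smooth rational curves.

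By \cite{Nikulin}, these are the exceptional curves of a Kummer structure on $\ov X$. A class in the positive cone orthogonal to them comes from an ample class on the abelian surface, so it is orthogonal to no other root. Therefore \emph{every} $h\in\CT^\perp$ in the positive cone has the above property. Take for $h$ the projection of an invariant ample class to $\CT^\perp$, and apply the reduction procedure to a multiple of $h-\varepsilon\sum T$.
\end{proof}

\subsection{Ternary quadratic forms}
\begin{lemma}\label{ternary}
A positive integer $\nu$ is represented over $\BZ$ by
\begin{enumerate}[(a)]
\item $x^2+y^2+z^2$, if $\nu\equiv1,2\pmod 4$;
\item $x^2+y^2+2z^2$, if $\nu$ is odd;
\item $x^2+y^2+3z^2$ with $y+z$ odd, if $\nu$ is not of the form $9^j(9l+6)$;
\item $x^2+3y^2+3z^2$, if $\nu\equiv1\pmod3$;
\item $x^2+y^2+6z^2$, if $\nu$ is not of the form $9^j(9l+3)$.
\end{enumerate}
\end{lemma}
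\begin{proof}
Apart from the parity condition in (c), this is classical \cite[pp.\ 112--113]{Dickson}. If $x,y,z$ do not all have the same parity, exchange $x$ and $y$ if necessary. If all are odd, choose signs with $y\equiv z\pmod4$ and replace $(y,z)$ by $((y+3z)/2,(y-z)/2)$. If all are even, take by induction a suitable representation $(x',y',z')$ of $\nu/4$. Then $(y'+3z',2x',y'-z')$ is one of $\nu$.
\end{proof}
When $\nu$ is even, the representation in (c) has $x$ odd.

\section{Rational curves on Kummer surfaces}\label{sec:curves}

Let $X=\Kum(A)$. Let $S$ be the blow-up of $\ov A$ at the origin and $e$ its exceptional class, and put
\[
M=\NS(S)=\NS(\ov A)\oplus\BZ e,\qquad e^2=-1 .
\]
This is a hyperbolic lattice of rank at most five. If $\delta=c-me$ has square $-1$, then $m=\delta\cdot e$ is odd, because $c^2$ is even. We call $\delta^\perp$ a \emph{mirror}.

\subsection{The nef cone of the blow-up}
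The next lemma is a lattice form of the description of Seshadri curves by Pell's equation in \cite{Bauer98,Bauer99,BS}.

\begin{lemma}\label{negative}
Let $C\neq e$ be an irreducible curve on $S$ with $C^2<0$. Then $C$ is symmetric, its image in $\ov X$ is a smooth rational curve, and there is $\delta=c-me\in M$ of square $-1$ such that one of the following holds.
\begin{itemize}
\item \emph{Even type:} $C$ has class $2\delta$ and passes through no non-zero point of $A[2]$.
\item \emph{Odd type:} $C$ has class $\delta$, the radical of $\ov c$ is a plane $\ell_\delta$, and the non-zero points of $A[2]$ on $C$ are those of $\ell_\delta$. They are smooth points of $C$.
\end{itemize}
The ample cone of $S$ is a connected component of the complement of the mirrors in the positive cone.
\end{lemma}
\begin{proof}
The involution $-1$ acts trivially on $M$, so it preserves $C$. The image of $C$ in $\ov X$ has class $(c';x)$, where the $x_b$ are the multiplicities at $A[2]$ of the corresponding curve on $\ov A$. Its square is at most $C^2/2<0$, so it is a $(-2)$-curve. Thus
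\[
C^2=-4+\sum_{b\neq0}x_b^2,
\]
and $x$ is non-zero at no more than four points. By Lemma~\ref{lattice} and (Q1) there are two possibilities. Either $x$ is even, so that $x_b=0$ for $b\ne0$ and $c'\in2\NS(\ov A)$. Or $x$ is odd exactly on a plane, and $C^2=-1$. These are the two types.

For any $\delta=c-me$ of square $-1$, the class $(2c;2m\one_{\{0\}})$ is a root on $\ov X$. By Riemann--Roch one of $\pm2\delta$ is effective, so no mirror meets the ample cone. By the first part, all classes in the component containing the ample cone are nef. As this component is open, they are ample.
\end{proof}

For a nef class $h\in M_\BQ$ with $h^2>0$, let $P(h)$ be the set of $\delta\in M\cap h^\perp$ of square $-1$ which are positive on the ample cone. Its elements are called \emph{walls}. They are pairwise orthogonal, as $h^\perp$ is negative definite, and so $|P(h)|\leq\operatorname{rk}\NS(\ov A)\leq 4$. Near $h$, the ample cone is defined by positivity on $P(h)$. Consequently, an isometry of $M$ mapping $h$ to a nef class $h'$ and $P(h)$ to $P(h')$ preserves the ample cone.

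Each wall $\delta$ is the only element of some $P(h)$. By Nakai's criterion, a wall $\delta=c-me\neq e$ therefore comes from a curve $C_\delta$ as in Lemma~\ref{negative}. We call $m\geq1$ its \emph{multiplicity}. If $\delta\equiv e\pmod{2M}$, then $\delta$ has even type. The wall $e$ is orthogonal to no other wall.

\begin{lemma}\label{upstairs}
For a wall $\delta\neq e$, let $D_\delta\subset\ov X$ be the image of $[2]^{-1}(C_\delta)\subset\wt A$. Then $D_\delta$ is an $A[2]$-orbit of disjoint smooth rational curves, none of them an $E_b$. There are sixteen if $\delta$ has even type, and four if it has odd type.

If $\delta,\delta'$ are orthogonal walls, then $D_\delta\cap D_{\delta'}=\varnothing$, both walls have odd type, and $\ell_\delta\cap\ell_{\delta'}=0$.
\end{lemma}
\begin{proof}
The \'etale map $[2]:\wt A\to S$ induces a Galois cover $\ov X\to S/\{\pm1\}$ with group $A[2]$. It is \'etale away from the fifteen singular points. Near a point above a singular point, it is locally isomorphic to $S\to S/\{\pm1\}$. So $D_\delta$ is smooth by Lemma~\ref{negative}. Its components are permuted transitively, and $D_\delta^2=8C_\delta^2$ equals $-32$ or $-8$. This proves the first assertion.

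Orthogonal walls have disjoint curves $C_\delta$ and $C_{\delta'}$. The remaining assertions follow, since $\ov X$ cannot contain twenty disjoint $(-2)$-curves.
\end{proof}

Consider the following condition, in which $A[2]$ acts on $\ov X$ by translations.
\begin{itemize}
\item[$(*)$] There is either an $A[2]\rtimes\Gamma$-stable Nikulin configuration containing no $E_b$, or an $A[2]\rtimes\Gamma$-invariant nef class of square zero which is positive on every $E_b$.
\end{itemize}
It implies that all points of $A[2]$ are free.

\begin{corollary}\label{star}
Condition $(*)$ holds if $M^\Gamma$ contains one of the following:
\begin{enumerate}[(i)]
\item a wall $\delta\neq e$ of even type;
\item a nef class $h$ with $h^2>0$ and $|P(h)|=4$;
\item a nef class $c-me$ of square zero with $m\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i) and (ii) apply Lemma~\ref{upstairs}. For (iii), pulling back along $[2]$ gives the class $(4c;m\one_{A[2]})$.
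\end{proof}

\begin{remark}
For a Jacobian with theta class $L$, the wall $2L-3e$ has even type, and $D_\delta$ consists of the sixteen tropes. Pell's equation was used to find new Nikulin configurations on generic complex Kummer surfaces by Roulleau and Sarti \cite{RS1,RS2}.
\end{remark}

A \emph{product pair} is a $\Gamma$-stable pair of orthogonal walls $\delta_i=c_i-e$ of multiplicity one. Then $c_i^2=0$ and $c_1\cdot c_2=1$, so $\ov A$ is the product of the two corresponding elliptic curves. Thus $A$ is a product or a Weil restriction. In this case we use the same fibration as \cite{KW,Demeio}.

\begin{lemma}\label{product}
If there is a product pair, then the free points span.
\end{lemma}
\begin{proof}
Write $\ell_i=\ell_{\delta_i}$. The translates of the two elliptic curves give smooth rational curves $C_{i,b}=(c_i;\one_{b+\ell_i})$ on $\ov X$. The divisor
\[
3C_{1,0}+\sum_{b\in\ell_1\setminus\{0\}}(2E_b+C_{2,b})
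\]
is of Kodaira type $\mathrm{IV}^*$, hence nef of square zero. Its class is $(3c_1+3c_2;x)$, where $x$ equals $3$ at the origin, $1$ outside $\ell_1\cup\ell_2$, and $0$ elsewhere. This class is $\Gamma$-invariant, and the support of $x$ spans by (Q2).
\end{proof}

\subsection{Invariant Picard number at least two}

\begin{lemma}\label{rays}
Assume that $(*)$ fails. Let $h\in M^\Gamma$ be nef with $h^2>0$ and $h\cdot e>0$. Let $\Pi\subset M^\Gamma\cap P(h)^\perp$ be a primitive sublattice of rank two containing $h$. Then each of the two boundary rays of the cone of nef classes in $\Pi_\BR$ is spanned either by a class $h'$ with $h'^2>0$ and $P(h')\supsetneq P(h)$, or by an isotropic class of $\NS(\ov A)$.

If $P(h)\neq\varnothing$, at least one ray is of the first kind. If $P(h)$ contains a wall of multiplicity greater than one, both are.
\end{lemma}
\begin{proof}
A boundary ray of positive square lies on a further mirror. A rational isotropic one lies in $\NS(\ov A)_\BR$ by Corollary~\ref{star}(iii).

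Suppose that a boundary ray is isotropic and irrational. By Pell's equation, $\Pi$ has an isometry $\tau$ of infinite order preserving its positive cone. The $\tau$-orbit of any ray in this cone accumulates at both isotropic rays. Replacing $\tau$ by a power, we may extend it by the identity on $\Pi^\perp$ to an isometry of $M$ which is trivial modulo $2$. This extension commutes with $\Gamma$.

No mirror other than those of $P(h)$ meets the positive cone of $\Pi_\BR$, since one of its translates would separate $h$ from our ray. So $\tau h$ is nef and $P(\tau h)=P(h)$, whence $\tau$ preserves the ample cone. Thus $\tau e$ is an invariant wall congruent to $e$ modulo $2$, and Corollary~\ref{star}(i) gives $\tau e=e$. This forces $e\in\Pi^\perp$, contrary to $h\cdot e>0$.

Finally, let $c_0\in\NS(\ov A)$ be isotropic and orthogonal to a wall $c-me\ne e$. As $c^2=m^2-1\geq0$, the Hodge index theorem shows that $c_0$ is proportional to $c$ and that $m=1$. This gives the last two assertions.
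\end{proof}

\begin{proposition}\label{ranktwo}
If $r=\operatorname{rk}\NS(\ov A)^\Gamma\geq2$, then either $(*)$ holds or there is a product pair.
\end{proposition}
\begin{proof}
Assume that neither is the case. Let $L$ be an invariant ample class on $\ov A$.

\emph{Step 1: vertices.} A \emph{vertex} is a primitive nef class $h\in M^\Gamma$ with $h^2>0$ and $h\cdot e>0$ such that $M^\Gamma\cap P(h)^\perp=\BZ h$. Lemma~\ref{rays}, applied to an ample class in $\BZ L\oplus\BZ e$, gives an invariant $h$ with $h\cdot e>0$ and $P(h)\neq\varnothing$. Repeated application shows that every such $P(h)$ is contained in the set of walls of a vertex. At a vertex, $P(h)$ consists of $r$ orbits under $\Gamma$, and $|P(h)|\leq3$ by Corollary~\ref{star}(ii). So the orbit sizes are $(1,1)$, $(1,1,1)$ or $(2,1)$.

\emph{Step 2: symmetries fix $e$.} Let $\sigma$ be an isometry of $M$ which commutes with $\Gamma$ and preserves the ample cone. Then $P(\sigma L)=\{\sigma e\}$. If $\sigma e\neq e$, then by Step 1 the wall $\sigma e$ is orthogonal to another wall, whereas $e$ is not. Hence $\sigma e=e$.

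\emph{Step 3: edges.} Write the walls of a vertex as $P\sqcup Q$ with $Q$ an orbit, and suppose that $P$ contains a wall of multiplicity greater than one. Lemma~\ref{rays}, applied to $\Pi=M^\Gamma\cap P^\perp$, gives a second vertex, with walls $P\sqcup Q'$ for an orbit $Q'\neq Q$. Let $k,k'$ be the sizes of $Q,Q'$, let $m,m'$ be their multiplicities, and let $y,y'$ be their sums. Then $y,y'$ is a basis of $\Pi_\BQ$, and $\lambda=y\cdot y'>\sqrt{kk'}$.

The projection of $e$ to $\Pi_\BQ$ is $e+\sum_{\delta\in P}(\delta\cdot e)\delta$. It has products $km$ and $k'm'$ with $y$ and $y'$, and square $\kappa=\sum_{\delta\in P}(\delta\cdot e)^2-1$. Computing this square in the basis $y,y'$ yields
\begin{equation}\label{edge}
\kappa\,(\lambda^2-kk')=kk'\,(km^2+k'm'^2+2\lambda mm').
\end{equation}

\emph{Step 4: no vertex has type $(2,1)$.} Let $h$ be such a vertex, with a conjugate pair $\delta_1,\delta_2$ of multiplicity $m$ and an invariant wall $\delta$ of multiplicity $\mu$. As there is no product pair, $m\geq3$. We claim that
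\begin{equation}\label{divides}
2m^2-1\ \text{ divides }\ \mu^2 .
\end{equation}
Apply Step 3 with $P=\{\delta_1,\delta_2\}$. The second vertex $h'$ has a single further wall $\delta'$, and
\[
\Pi=\BZ\delta\oplus\BZ h=\BZ\delta'\oplus\BZ h'.
\]
Comparing determinants gives $h^2=h'^2$. So $\delta\mapsto\delta'$, $h\mapsto h'$ is an isometry $\sigma$ of $\Pi$.

We check that $\sigma$ extends to $M$ by the identity on $\Pi^\perp$. Write $M=\BZ\delta_1\oplus\BZ\delta_2\oplus M'$ as an orthogonal sum. Then $M'$ has rank at most three and $M'^\Gamma=\Pi$. If the rank is three, some $\gamma\in\Gamma$ acts by $-1$ on $M'\cap\Pi^\perp$, and the projection of $v\in M'$ to $\Pi_\BQ$ is $(v+\gamma v)/2$. So the image of $M'$ in the discriminant group $\Pi^*/\Pi$ is killed by $2$. That group is cyclic, so $\sigma$ acts trivially on this image, as required.

The extension commutes with $\Gamma$ and maps $P(h)$ to $P(h')$. By Step 2 it fixes $e$, so $\delta'$ also has multiplicity $\mu$. Now \eqref{edge} reads $(2m^2-1)(\lambda-1)=2\mu^2$, which proves \eqref{divides}. In particular $\mu^2\geq17$.

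Next apply Step 3 with $P=\{\delta\}$, so that $k=2$ and $\kappa=\mu^2-1\equiv0\pmod8$. If $k'=1$, the right side of \eqref{edge} is $2$ modulo $4$, which is absurd. So $k'=2$, the second vertex has type $(2,1)$, and $2m'^2-1$ also divides $\mu^2$. Moreover $\lambda=2p$ with $p=\delta_1\cdot y'>1$, and
\[
(\mu^2-1)(p^2-1)=2m^2+2m'^2+4pmm'\leq2(p+1)(m^2+m'^2).
\]
Reducing the equality modulo $8$ shows that $p$ is odd. Thus $p\geq3$ and $\mu^2-1\leq m^2+m'^2$. If $2m^2-1$ or $2m'^2-1$ were a proper divisor of the odd number $\mu^2$, we would get $\mu^2-1\leq1+2\mu^2/3$, contrary to $\mu^2\geq17$. Hence $m=m'$ and $(\mu^2-1)(p-1)=4m^2$. This is impossible modulo $8$.

\emph{Step 5.} By Step 4, all walls of all vertices are invariant. If $\delta_1,\delta_2$ are walls of a vertex $h$, the reflection in the $(-2)$-vector $\delta_1-\delta_2$ fixes $h$ and permutes $P(h)$. By Step 2 it fixes $e$. So all walls of a vertex have the same multiplicity $m$, and $m\geq3$. Apply Step 3. The two vertices share a wall, so $m'=m$, and \eqref{edge} becomes $\kappa(\lambda-1)=2m^2$. But $\kappa$ is $m^2-1$ or $2m^2-1$, and neither divides $2m^2$.
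\end{proof}

\section{Fibrations and configurations in invariant Picard number one}\label{sec:rankone}

In this section $\NS(\ov A)^\Gamma=\BZ L$ with $L$ ample and $L^2=2d$, and we assume that $(*)$ fails. We prove the following.

\begin{proposition}\label{rankone}
Under these assumptions the free points span.
\end{proposition}

By Lemma~\ref{rays}, the nef cone of $M^\Gamma_\BR$ is spanned by $L$ and a class $h$ with $h^2>0$. Its walls $\delta_i=c_i-me$, $1\leq i\leq k$, form a single orbit because $M^\Gamma$ has rank two. By Corollary~\ref{star} and Lemma~\ref{upstairs}, $k\leq3$ and the $\delta_i$ have odd type. Put $\ell_i=\ell_{\delta_i}$ and $\sum c_i=a_0L$. Since $c_i^2=m^2-1$ and $c_i\cdot c_j=m^2$ for $i\ne j$, we have, after scaling $h$,
\begin{equation}\label{pell}
2da_0^2=k^2m^2-k,\qquad h=L-\frac{2da_0}{km}\,e .
\end{equation}

The classes in $N=\NS(\ov X)^\Gamma$ have the form $(aL;x)$ with $a\in\BZ$ and $x$ invariant. We call $a$ the \emph{degree}. A \emph{rotation} is an element of $\Gamma$ acting on $A[2]$ with order three and with no non-zero fixed point.

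\begin{lemma}\label{minimal}
Let $v=(aL;x)\in N$ be isotropic, that is, $|x|^2=2da^2$. If $a$ is the least positive degree of an isotropic class in $N$, then every point in the support of $x$ is free. This applies if $a=1$. It also applies if $a=3$, $d\equiv1\pmod3$ and $\Gamma$ contains a rotation.
\end{lemma}
\begin{proof}
By Lemma~\ref{lattice} we may replace each $x_b$ by its absolute value, so that $v\cdot E_b\geq0$. If $v$ were not nef, a step of \S\ref{reduction} would give an isotropic class of smaller positive degree. So $v$ defines a fibration over $K$, for which $E_b$ is horizontal when $x_b\neq0$.

If there is a rotation, every invariant $x$ satisfies $|x|^2\equiv x_0^2\pmod3$. When $d\equiv1\pmod3$, the degree of an isotropic class is then divisible by $3$.
\end{proof}

\subsection{Orbits of two or three walls}
For $k=2$ let $\Sigma_6=(\ell_1\cup\ell_2)\setminus\{0\}$. For $k=3$ let $\Sigma_6$ be the complement of $\ell_1\cup\ell_2\cup\ell_3$. In either case we obtain a $\Gamma$-stable partition $A[2]=\{0\}\sqcup\Sigma_9\sqcup\Sigma_6$ with $|\Sigma_j|=j$. By \eqref{pell}, $a_0$ is odd, so $\one_{\Sigma_6}$ has polar form $\sum\ov c_i=\ov L$. By Lemma~\ref{lattice} and (Q2), it suffices to find a class as in Lemma~\ref{minimal}, with $a$ odd, for which $x$ is odd exactly on $\Sigma_6$ or exactly on its complement. We list the values of $x$ in the order $\{0\},\Sigma_9,\Sigma_6$.

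Let $k=3$. By \eqref{pell}, $2d\equiv6$ modulo $8$ and modulo $9$. Lemma~\ref{ternary}(e) gives $2d=\alpha^2+\beta^2+6\gamma^2$, and the congruences force $\alpha,\beta\in6\BZ$ and $\gamma$ odd. Take $a=1$ and $x=(\alpha,\beta/3,\gamma)$.

Let $k=2$. Now $da_0^2=2m^2-1$, so $d\equiv1\pmod8$ and $3\nmid d$. The image of $\Gamma$ in $\GL(A[2])$ lies in $S_3\wr\BZ/2$ and exchanges $\ell_1$ with $\ell_2$.

Suppose that this image has order divisible by $3$. Its Sylow $3$-subgroup is normal, so it acts non-trivially on both planes, and there is a rotation. Lemma~\ref{ternary}(e) gives $2d=\alpha^2+\beta^2+6\gamma^2$. As $2d\equiv2\pmod{16}$, the number $\gamma$ is even and $\alpha,\beta$ are odd. If $d\equiv2\pmod3$, we may assume $3\mid\beta$, and we take $a=1$ and $x=(\alpha,\beta/3,\gamma)$. If $d\equiv1\pmod3$, we take $a=3$ and $x=(3\alpha,\beta,3\gamma)$.

Otherwise the image is a $2$-group. It fixes a point $p\neq0$, necessarily of the form $p_1+p_2$ with $p_i\in\ell_i\setminus\{0\}$. If $d>1$, Lemma~\ref{ternary}(a) gives $d-4=\alpha^2+\beta^2+4\gamma^2$. Take $a=1$, and let $x$ equal $\alpha+\beta$ at $0$, $\alpha-\beta$ at $p$, $1$ on the rest of $\Sigma_9$, $2\gamma$ at $p_1$ and $p_2$, and $0$ elsewhere. If $d=1$, then $2L-3e$ has square $-1$, so it is non-negative on $h$. This means $3a_0\leq4m$, which together with $a_0^2=2m^2-1$ forces $m=1$. Now Lemma~\ref{product} applies.

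\subsection{An invariant wall: fibrations}\label{onewall}
Let $k=1$ and $\ell=\ell_1$. Since $\ov c_1\neq0$, the number $a_0$ is odd and $\ell$ is the radical of $\ov L$. By \eqref{pell}, $4\mid d$. Call an invariant function $x$ \emph{good} if it is even on $\ell$ and odd outside $\ell$. Then $(aL;x)\in N$ for all odd $a$, and the support of $x$ spans. We distinguish four cases according to the action of $\Gamma$.

\emph{Case 1: $\Gamma$ preserves a coset $\ell'\neq\ell$ of $\ell$.} Let $V$ be the hyperplane $\ell\cup\ell'$. Suppose first that $d\neq4,16$. For some $w\in\{1,3\}$, the number $d/2-2w^2$ is positive and not of the form $9^j(9l+6)$. Indeed, if $d/2-2$ is of this form, then it exceeds $16$ and is divisible by $3$. By Lemma~\ref{ternary}(c),
\[
d/2=u^2+\alpha^2+3\beta^2+2w^2\qquad\text{with $u$ odd.}
\]
The function with values $2\alpha,2\beta,u,w$ on $\{0\}$, $\ell\setminus\{0\}$, $\ell'$, $A[2]\setminus V$ is good, and $|x|^2=2d$.

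For $d=4$ and $d=16$, take instead the values $2,0,1,0$ and $4,2,1,0$ respectively. They give isotropic classes of degree one whose support has affine span $V$. It remains to find a free point outside $V$. Consider the isotropic class
\[
v=\big(2L;\sqrt d\cdot\one_{A[2]\setminus V}\big)\in N .
\]
If $v$ is nef, we are done.

Let $d=16$ and suppose that $v$ is not nef. A step of \S\ref{reduction} gives an isotropic class $v-R$ of degree one, where $R=(L;y)$ and $v\cdot R=-n$. If its support were contained in $V$, then $y=4$ outside $V$, and so $v\cdot R=-32$, contrary to $n\leq19$. So Lemma~\ref{minimal} gives the required point.

Let $d=4$. Since $(L-3e)\cdot h\geq0$, we get $a_0=1$ and $m=3$ from \eqref{pell}. The four components of $D_{\delta_1}$ are translates of one another and have sum $(4L;3\cdot\one_{A[2]})$. So each has class $(L;x)$ with $\sum x_b=|x|^2=12$, and $x$ takes only the values $0$ and $1$. By (Q1), one of the components is $C=(L;1-\one_\ell)$. Then $v=2C+\sum_{b\in\ell'}E_b$ is of Kodaira type $\mathrm I_0^*$, hence nef.

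\emph{Case 2: $\Gamma$ preserves no such coset, but fixes a point $p\in\ell\setminus\{0\}$.} If $d>4$, write $d/2-3=\alpha^2+\beta^2+2\gamma^2$ by Lemma~\ref{ternary}(b). Let $x$ equal $2\alpha$ at $0$, $2\beta$ at $p$, $2\gamma$ on the rest of $\ell$, and $1$ outside $\ell$. It is good, and $|x|^2=2d$.

If $d=4$, let $x$ equal $3$ at $0$ and $p$, and $1$ elsewhere. Then $(2L;x)\in N$ is isotropic. So all points are free unless there is an isotropic class $(L;x')\in N$. In that case $|x'|^2=8$, so $x'$ is odd at four or at eight points. If there were four, they would form a coset of $\ell$, and $x'$ would be non-zero at exactly one further point. This would give two $\Gamma$-stable cosets of $\ell$, which is excluded. So there are eight, and they span by (Q2).

\emph{Case 3: $\Gamma$ acts irreducibly on $\ell$ and on $A[2]/\ell$, but intransitively on $A[2]\setminus\ell$.} A Sylow $3$-subgroup of the image of $\Gamma$ acts non-trivially on both $\ell$ and $A[2]/\ell$, so there is a rotation. Hence $A[2]\setminus\ell$ is the union of two $\Gamma$-stable sets, of sizes $6$ and $6$ or of sizes $3$ and $9$. Put $a=3$ if $d\equiv1\pmod3$, and $a=1$ otherwise. Then $\nu=da^2/2$ is even and $\nu\not\equiv2\pmod3$. We need a good $x$ with $|x|^2=4\nu$. It will have values $2\alpha$ at $0$ and $2\beta$ on $\ell\setminus\{0\}$.

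For sizes $6$ and $6$, we use the values $s+t$ and $s-t$ on the two sets. We need
\[
\nu=\alpha^2+3(\beta^2+s^2+t^2),\qquad s+t\text{ odd}.
\]
Take $\alpha=3,1,0,2$ for $\nu\equiv0,4,6,10\pmod{12}$ respectively. Then $(\nu-\alpha^2)/3$ is positive and congruent to $1$ or $2$ modulo $4$. So it is a sum of three squares, not all of the same parity.

For sizes $3$ and $9$, we use the values $s+3t$ and $s-t$. We need
\[
\nu=\alpha^2+3(\beta^2+s^2+3t^2),\qquad s+t\text{ odd}.
\]
If $\nu\equiv1\pmod3$, then Lemma~\ref{ternary}(c) applies to $(\nu-\alpha^2)/3$ for $\alpha=1$ or for $\alpha=2$. If $3\mid\nu$, it applies for $\alpha=0$ unless $\nu/3=9^j(9l+6)$, and then it applies for $\alpha=3^{j+1}$.

\emph{Case 4: the orbits of $\Gamma$ are $\{0\}$, $\ell\setminus\{0\}$ and $A[2]\setminus\ell$.} If $3$ divides $d$ exactly once, Lemma~\ref{ternary}(c) gives $d/6=u^2+\beta^2+3\alpha^2$ with $u$ odd. The function with values $6\alpha,2\beta,u$ on the three orbits is good, and $|x|^2=2d$. For other $d$ the lattice $N$ can be anisotropic, and we need a different construction.

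\subsection{An invariant wall: a dual configuration}\label{dual}
We remain in Case 4, and assume that $3\nmid d$ or $9\mid d$. The construction below is suggested by the isomorphism, due to Gritsenko and Hulek \cite{GrH}, between the Kummer surfaces of a complex abelian surface and of its dual. We do not use that result.

Write $(a;x,y,z)$ for the invariant class of degree $a$ with values $x,y,z$ on the three orbits. By Lemma~\ref{lattice},
\[
N=\{(a;x,y,z)\in\BZ^4:\ x\equiv y\equiv z+a \pmod 2\},
\]
with intersection form $\frac12(2daa'-xx'-3yy'-12zz')$. Put
\[
N_3=\{v\in N: v\cdot N\subset3\BZ\},\qquad N_3'=\{(a;x,y,z)\in N_3:\ 3\mid z\}.
\]

\begin{lemma}\label{modthree}
Every isometry $s_R$ of \S\ref{reduction} preserves $N_3'$.
\end{lemma}
\begin{proof}
An element of $N_3$ has $3\mid x$ and $3\mid da$. By the assumption on $d$, it follows that
\begin{equation}\label{form}
(v\cdot v')/3\equiv yy'+zz'\pmod3\qquad\text{for }v,v'\in N_3 .
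\end{equation}
Let $R=(a;x,y,z)$ have $n$ connected components, and let $v\in N_3'$. Clearly $s_R$ preserves $N_3$. We must show that $3$ divides $z\,(v\cdot R)/n$.

This is clear if $3\nmid n$. If $3\mid n$, then $R\in N_3$, and \eqref{form} gives $y^2+z^2\equiv n/3\pmod3$. If $9\mid n$, it follows that $3\mid z$. If $n=3$ or $n=12$, then $3\mid z$ or $3\mid y$, and in the latter case \eqref{form} shows that $9\mid v\cdot R$. It remains to exclude $n=15$ and $n=6$.

The group $\Gamma$ acts on $L^\perp\subset\NS(\ov A)$ through a finite subgroup of $\GL_3(\BZ)$, and on $A[2]$ through the stabiliser of $\ell$. Both groups have order prime to $5$, so $n\neq15$.

Suppose that $n=6$. Then $R\cdot E_0=x$ and $R\cdot(1;1,1,0)=da-(x+3y)/2$ are even. So $x$ and $y$ are even and congruent modulo $4$, and $16\mid x^2+3y^2$. Moreover $z\equiv a\pmod2$. From $R^2=-12$ we obtain $2da^2-12z^2\equiv8\pmod{16}$. As $4\mid d$, this forces $z$ to be even. Then $a$ is even, and the left side is divisible by $16$, a contradiction.
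\end{proof}

\begin{proposition}\label{dualconf}
There is a Nikulin configuration over $K$ which contains no $E_b$ with $b\notin\ell$.
\end{proposition}
\begin{proof}
By Lemma~\ref{ternary}(d), $18d-2=\alpha^2+3\beta^2+3\gamma^2$. Reduction modulo $4$ shows that $\alpha$ is even and $\beta,\gamma$ are odd. Choose the sign of $\gamma$ so that $(\alpha-\beta-\gamma)/2$ is odd. Let $f$ be the invariant function with values
\[
\tfrac12(\alpha+3\beta),\qquad\tfrac12(\alpha-\beta),\qquad\tfrac12\gamma .
\]
Then $f-\frac12$ is integral and congruent modulo $2$ to $\one_\ell$ plus a constant. The rational class $u=(3L;f)$ satisfies $u^2=1$.

For the sixteen characters $\chi:A[2]\to\{\pm1\}$, the rational classes $(0;\chi/2)$ are pairwise orthogonal of square $-2$, and $\Gamma$ permutes them. The same holds for their images under the reflection in $u$, namely
\[
T_\chi=(0;\chi/2)+\lambda_\chi u,\qquad\lambda_\chi=\tfrac12\sum_b\chi(b)f(b).
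\]
Here $\lambda_\chi=\beta$ for the twelve characters which are non-trivial on $\ell$. It equals $\alpha+3\gamma$ for $\chi=1$, and $\alpha-\gamma$ for the remaining three. All these numbers are odd. Therefore
\[
\chi/2+\lambda_\chi f=(\chi+\lambda_\chi)/2+\lambda_\chi\big(f-\tfrac12\big)
\]
is integral, and modulo $2$ it is the sum of an affine function and $\one_\ell$. By Lemma~\ref{lattice}, $T_\chi\in\NS(\ov X)$.

Suppose that half the sum of four distinct $T_{\chi_i}$ lies in $\NS(\ov X)$. This class is $(3\mu L;\mu f+\frac14\sum\chi_i)$ with $\mu\in\BZ$. Integrality at $b=0$ shows that $\mu$ is even. Integrality at the other points then gives $\prod\chi_i=1$. Hence $\frac14\sum\chi_i=\chi_1\one_{\ell'}$ for a plane $\ell'$, while $\mu f$ is constant modulo $2$. The polar form is thus non-zero although $3\mu L$ is divisible by $2$, contrary to Lemma~\ref{lattice}.

By Lemma~\ref{sixteen}, a product $w$ of isometries $s_R$ maps the $T_\chi$ to a Nikulin configuration over $K$. The sum of the $T_\chi$ over the twelve characters non-trivial on $\ell$ is
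\[
T=(0;6,-2,0)+12\beta u .
\]
Its twelve summands have the same product with any invariant class, so $T\in N_3$. Its last coordinate is $6\beta\gamma$, so $T\in N_3'$. By Lemma~\ref{modthree}, $wT\in N_3'$.

If the configuration contained one $E_b$ with $b\notin\ell$, it would contain the whole orbit of twelve such curves. These would have to be the summands of $wT$. But their sum $(0;0,0,-2)$ is not in $N_3'$.
\end{proof}

The complement of $\ell$ spans, so the proof of Proposition~\ref{rankone} is complete. \qed

\section{Pullbacks along covers}\label{sec:pullback}

In this section $X$ is any K3 surface over $K$ with $X(K)$ dense. Let $Z\to X$ be a Galois cover with group $G$, \'etale over a dense open set $U$. We do not require $Z$ to be geometrically integral. Each $x\in U(K)$ has a decomposition group $G_x\subset G$, defined up to conjugacy. The point $x$ lifts to $(Z/H)(K)$ if and only if $G_x$ is conjugate to a subgroup of $H$.

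Call $H\subset G$ \emph{frequent} if the points $x$ with $G_x$ conjugate to $H$ are Zariski dense. Frequent subgroups exist, and we fix a maximal one, $H$.

Given a set $\CD$ of prime divisors of $X$, let $I$ be the normal subgroup of $G$ generated by the inertia groups above $\CD$. Then $Z/H'$ is unramified over $\CD$ if and only if $I\subset H'$. Let $H_1,\dots,H_s$ be the proper subgroups of $HI$ with $H_iI=HI$. None of them contains $I$, so each $Z/H_i$ is ramified over a member of $\CD$. We shall use the following remark twice.
\begin{itemize}
\item[$(\dagger)$] Suppose that a dense set of points of $U(K)$ have decomposition group conjugate to $HI/I$ in $G/I$, and lift to none of the $Z/H_i$. Then $HI$ is frequent. Hence $I\subset H$, and $Z/H$ is unramified over $\CD$.
\end{itemize}

\subsection{Pullbacks to abelian surfaces}
\begin{theorem}[{Corvaja--Demeio--Javanpeykar--Lombardo--Zannier \cite[Theorem 1.3]{CDJLZ}}]\label{CDJLZ}
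Let $B$ be an abelian variety over $K$ and let $\Omega\subset B(K)$ be a Zariski dense subgroup. Given finitely many ramified covers of $B$, there is a coset of a finite index subgroup of $\Omega$ none of whose points lifts to a $K$-point of any of them.
\end{theorem}

The next lemma is a variant of arguments in \cite{GH} and \cite[\S2]{Xu}.

\begin{lemma}\label{pullabelian}
The branch locus of $Z/H\to X$ is contained in every Nikulin configuration $\CN$ over $K$.
\end{lemma}
\begin{proof}
Let $Y_t\to B_t$ be the $2$-coverings attached to $\CN$ in \S\ref{sec:prelim}. We first show that the sets $Y_t(K)$ which are not dense have images in a single proper closed subset of $X$. Fix a $K$-isogeny from $B$ to a product of $K$-simple abelian varieties $B^{(j)}$. If $Y_t(K)$ is non-empty and not dense, then $B_t(K)$ is not dense, so some $B^{(j)}_t(K)$ is finite. The points of $Y_t(K)$ then map to torsion points of $B^{(j)}$ of degree at most two over $K$. There are only finitely many of those, by specialisation to a number field and Northcott's theorem. This proves the claim.

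We may therefore choose $x\in U(K)$ outside $\CN$, with $G_x=H$, which lifts to a point of some $Y_t$ with dense $K$-points. Take this lift as origin, and so identify $Y_t$ with $B_t$.

Let $\CD$ consist of the prime divisors not contained in $\CN$. By purity of the branch locus, $Z/I$ pulls back to an \'etale $G/I$-torsor over $B_t$. For $n=|G|$, its pullback along $[n]$ is geometrically trivial, hence constant. So all its fibres over $nB_t(K)$ are isomorphic to the fibre over the origin, and have decomposition group $HI/I$.

The map from $B_t$ to $X$ is \'etale over $X\setminus\CN$. Every irreducible component of the normalised pullback of $Z/H_i$ dominates $Z/H_i$, and is thus a ramified cover of $B_t$. Theorem~\ref{CDJLZ}, with $\Omega=nB_t(K)$, now provides the dense set required in $(\dagger)$.
\end{proof}

\subsection{Pullbacks to genus one curves}
The following argument is the one underlying \cite{CZ} and \cite{Demeio}, phrased in terms of $H$.

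\begin{lemma}\label{pullfibre}
The branch locus of $Z/H\to X$ is vertical for every genus one fibration $X\to\BP^1_K$.
\end{lemma}
\begin{proof}
The torsion subgroups of elliptic curves over $K$ are killed by a single integer $n_0$. For number fields this is Merel's theorem \cite{Merel}. In general it follows by specialisation, since closed points of some bounded degree are dense in a model of $K$.

Let $D$ be an ample divisor on $X$, of degree $\nu$ on the fibres. If $x$ lies on a smooth fibre $F$ with $F(K)$ finite, then $n_0(\nu x-D|_F)$ is principal. Such points lie on a proper closed subset of $X$. Hence infinitely many smooth fibres $F$ have infinitely many $K$-points and contain a point $x\in U(K)$ with $G_x=H$.

Let $\CD$ consist of the horizontal prime divisors. The geometric components of the generic fibre of $Z/H_i\to\BP^1$ are conjugate. So all of them are ramified over the generic fibre of $X$, and have genus at least two. Thus, for all but finitely many $F$, the preimage of $F$ in $Z/H_i$ has only finitely many $K$-points, by Faltings' theorem over finitely generated fields \cite[Chapter VI]{FW}.

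For all but finitely many $F$, the cover $Z/I$ is also \'etale over $F$. Take $x$ as the origin of $F$. As in the previous proof, the infinitely many points of $|G|\cdot F(K)$ have decomposition group $HI/I$ in $G/I$. Letting $F$ vary, we conclude by $(\dagger)$.
\end{proof}

\section{Hilbert Property for Kummer surfaces}\label{sec:proofs}

For a $2$-covering $Y$ of $A$, we identify $\Kum(Y)_{\ov K}$ with $\Kum(A)_{\ov K}$. The two Galois actions differ by translations from $A[2]$. Free points are defined as before, using the Galois action of $\Kum(Y)$.

\begin{proposition}\label{criterion}
Let $Y$ be a $2$-covering of $A$ and let $X=\Kum(Y)$. If $X(K)$ is dense and the free points span, then $X$ has the Hilbert Property.
\end{proposition}
\begin{proof}
Given finitely many covers of $X$ of degree greater than one, choose a Galois cover $Z\to X$ dominating them all, with group $G$. A point with $G_x=G$ lifts to none of them. So it suffices to show that a maximal frequent subgroup $H$ equals $G$.

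The variety $Z/H$ has dense $K$-points, so it is geometrically integral. By Lemmas~\ref{pullabelian} and~\ref{pullfibre}, it is branched only over curves $E_b$ with $b$ not free.

The fundamental group of $X(\BC)\setminus\bigcup_bE_b$ is the group $\Lambda\rtimes\{\pm1\}$ of transformations $z\mapsto\lambda\pm z$ of $\BC^2$. The loops around $E_b$ correspond to the maps $z\mapsto\lambda-z$ with $\lambda\equiv b\pmod{2\Lambda}$. As the free points span, the loops around the free curves generate the whole group. They act trivially on the fibres of the connected cover $(Z/H)(\BC)$, which therefore has degree one. Thus $H=G$.
\end{proof}

\subsection*{Proof of Theorem~\ref{geometric}}
If $(*)$ holds, all points are free. Otherwise apply Proposition~\ref{ranktwo} and Lemma~\ref{product} when $\NS(\ov A)^\Gamma$ has rank at least two, and Proposition~\ref{rankone} when it has rank one. \qed

\subsection*{Proof of Theorem~\ref{main}}
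Combine Theorem~\ref{geometric} with Proposition~\ref{criterion} for $Y=A$. \qed

\subsection*{Proof of Corollary~\ref{twists}}
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear, and $(4)\Rightarrow(1)$ is Theorem~\ref{main}. Suppose that (2) fails. By the first paragraph of the proof of Lemma~\ref{pullabelian}, all $K$-points of $\Kum(A)$ outside a proper closed subset then lift to finitely many double covers. So (1) fails. \qed

\subsection*{Proof of Theorem~\ref{twisted}}
Condition $(*)$ holds for $A$. In case (i) this is Proposition~\ref{ranktwo}. In case (ii), a failure of $(*)$ would give $k=1$ in \S\ref{sec:rankone}, and hence $8\mid L^2$ by \S\ref{onewall}. The configuration or class provided by $(*)$ is stable under $A[2]\rtimes\Gamma$, so also under the Galois action of $\Kum(Y)$. Thus all points are free for $\Kum(Y)$, and Proposition~\ref{criterion} applies. \qed

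\end{document}
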